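\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered]{hyperref}

\title{A direct construction of stable Bousfield localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
\noindent
Barnes and Roitzheim proved that the left Bousfield localisation of a stable,
proper, cellular model category at a stable set of maps $S$ is cellular, with
acyclic cofibrations generated by the original ones and the horns on $S$. We
give a short proof which constructs the localisation at the same time. It uses
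neither Hirschhorn's existence theorem nor the Bousfield--Smith cardinality
argument. Instead, one lifting criterion is applied twice: to a fibre and to a
path fibration. We also recover properness and the companion theorem for right
localisations.
\end{abstract}

\maketitle

\section*{Introduction}

Bousfield localisation enlarges the class of weak equivalences of a homotopy
theory. It goes back to Bousfield's work on homology isomorphisms of spaces and
spectra \cite{Bou75,Bou79}. Hirschhorn later showed that a left proper cellular
model category $\C$ has a left localisation $L_S\C$ at any set of maps $S$
\cite[Theorem 4.1.1]{Hir03}. The hard part is to find generating acyclic
cofibrations. There is an obvious candidate $J\cup\Lambda S$, formed from the
generating acyclic cofibrations of $\C$ and the horns on $S$, but in general it
is too small. A large enough set comes from the Bousfield--Smith cardinality
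argument.

Barnes and Roitzheim discovered that the obvious candidate does work when $\C$
is stable, proper and cellular and $S$ is stable \cite[Theorem 3.11]{BarRoi14}.
Their proof starts from the model structure given by Hirschhorn's theorem. They
show that it is stable, compare exact triangles in its homotopy category, and
deduce that its fibrations are detected by their fibres. The generating set is
then identified using Hirschhorn's results on horns.

In this paper we prove their theorem, including the existence of $L_S\C$,
without leaving the original model structure. Put $T=J\cup\Lambda S$. A
fibration over a fibrant $S$-local object is $T$-injective exactly when its
source is $S$-local. Applied to a map $F\to\ast$, this shows that
$T$-injective maps have local cones. Applied to a path fibration $PZ\to Z$, it
shows that the cone of a $T$-cofibration has no non-zero maps to a local
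object, so that $T$-cofibrations are $S$-equivalences. The cone of a
$T$-injective $S$-equivalence then has no non-zero endomorphisms, and so it
vanishes. Apart from smallness, this is all that the model category axioms
require.

The existence theorem, the triangulation of $\Ho(L_S\C)$ and the
characterisation of $S$-fibrations therefore drop out of the proof. So does the
usual verification that horns are $S$-equivalences and that this property
survives pushouts and transfinite compositions, since a single lift deals with
all $T$-cofibrations at once.

\bigskip

Several of the ideas have a history. That stability should give existence under
weaker hypotheses is stated in \cite[Remark 3.12]{BarRoi14}. Showing that a
$T$-injective equivalence has trivial fibre is the method of Hovey, Shipley and
Smith for symmetric spectra \cite[Lemma 3.4.15]{HSS00}. The closest precedent
we know is the work of Schwede and Shipley \cite[Section 3.8]{SchShi03}. They
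combine this method with a cofibre test for equivalences to construct one
particular localisation, the stable model structure on symmetric spectra over a
simplicial stable model category. Testing cofibrations against fibrations
between local objects is also familiar, see for example \cite{Sta08}. Our
contribution is to reduce the general theorem to the two applications of one
criterion described above. Barnes and Roitzheim return to stable localisation
in the textbook \cite[Chapter 7]{BarRoi20}. We have not had that text to hand,
so our comparisons are with \cite{BarRoi14}, whose results we number as in the
arXiv version.

\bigskip

Section \ref{sec:tools} lists the general facts about model categories that we
use. None of them concerns localisation. Section \ref{sec:left} proves the main
result, Theorem \ref{thm:left}, and deduces that $L_S\C$ is proper and stable.
Section \ref{sec:right}, on which the main result does not depend, treats the
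companion theorem for right localisations \cite[Theorem 4.9]{BarRoi14}.

\section{Some model category tools}\label{sec:tools}

Throughout, $\C$ is a \textbf{stable} model category: it is pointed, and the
suspension $\Sigma$ is an equivalence of $\Ho(\C)$ with inverse $\Omega$. We
write $[X,Y]$ for the group of maps in $\Ho(\C)$.

The category $\Ho(\C)$ is triangulated by the cofibre sequences, which agree up
to sign with the fibre sequences \cite[Chapter 7]{Hov99}. Thus a map $f$ lies
in an exact triangle
\[
X\xrightarrow{\ f\ }Y\longrightarrow Cf\longrightarrow\Sigma X.
\]
The \textbf{cone} $Cf$ is unique up to isomorphism, and it is zero if and only
if $f$ is a weak equivalence. Properness ensures that strict fibres and
cofibres have the correct homotopy type, see \cite[Lemma 2.3]{CDI04} and its
dual. Explicitly:
\begin{itemize}
\item if $\C$ is right proper and $p$ is a fibration with fibre $F$, then
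$Cp\cong\Sigma F$;
\item if $\C$ is left proper and $j\colon A\to B$ is a cofibration, then
$Cj\cong B/A$.
\end{itemize}

We write $\Map(X,Y)$ for the homotopy function complex. In either variable it
takes exact triangles to homotopy fibre sequences, and there are natural
equivalences and isomorphisms
\[
\Map(\Sigma X,Y)\simeq\Omega\Map(X,Y)\simeq\Map(X,\Omega Y),
\qquad \pi_n\Map(X,Y)\cong[\Sigma^nX,Y]
\]
for $n\geqslant0$, see \cite[Chapter 6]{Hov99}.

\bigskip

Next we recall horns. Let $s\colon A\to B$ be a cofibration between cofibrant
objects, and choose a Reedy cofibration $A^\bullet\to B^\bullet$ of
cosimplicial resolutions over $s$. The simplicial set $\C(A^\bullet,X)$ is our
model for $\Map(A,X)$ when $X$ is fibrant. The left adjoint of
$\C(A^\bullet,-)$ is written $L\mapsto A\otimes L_+$.

\begin{definition}
The \textbf{horns} on $s$ are the maps
\[
A\otimes\Delta[n]_+\amalg_{A\otimes\partial\Delta[n]_+}
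B\otimes\partial\Delta[n]_+\longrightarrow B\otimes\Delta[n]_+,
\qquad n\geqslant0.
\]
For a set $S$ of such maps $s$, we write $\Lambda S$ for the set of all their
horns.
\end{definition}

The horns are the relative latching maps of $A^\bullet\to B^\bullet$, so they
are cofibrations between cofibrant objects. If $p\colon X\to Y$ is a fibration
between fibrant objects, then
\[
\theta(s,p)\colon\Map(B,X)\longrightarrow
\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)
\]
is a Kan fibration \cite[Section 16.5]{Hir03}. By adjunction, lifting the
$n$th horn against $p$ is the same as lifting $\partial\Delta[n]\to\Delta[n]$
against $\theta(s,p)$. Hence for such $p$,
\begin{equation}\label{eq:horn}
p\text{ lifts against all horns on }s
\iff\theta(s,p)\text{ is a weak equivalence.}
\end{equation}

\bigskip

For a set of maps $T$, a map is \textbf{$T$-injective} if it has the right
lifting property with respect to $T$. It is a \textbf{$T$-cofibration} if it
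has the left lifting property with respect to the $T$-injective maps. The first
class is closed under pullback and the second under pushout. The small object
argument and the retract argument give the following form of the recognition
theorem \cite[Theorem 2.1.19]{Hov99}.

\begin{theorem}[Kan]\label{thm:kan}
In a complete and cocomplete category, let $\W$ be a class of maps which is
closed under retracts and satisfies two-out-of-three. Let $I'$ and $J'$ be sets
of maps which permit the small object argument. Suppose that
\begin{itemize}
\item[(i)] every $J'$-cofibration lies in $\W$,
\item[(ii)] the $I'$-injective maps are exactly the $J'$-injective maps in
$\W$.
\end{itemize}
Then there is a model structure with weak equivalences $\W$, generating
cofibrations $I'$ and generating acyclic cofibrations $J'$.
\end{theorem}

Finally, a model category with generating cofibrations $I$ and generating
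acyclic cofibrations $J$ is \textbf{cellular} \cite[Definition 12.1.1]{Hir03}
if
\begin{itemize}
\item[(C1)] the domains and codomains of $I$ are compact relative to $I$,
\item[(C2)] the domains of $J$ are small relative to $I$,
\item[(C3)] cofibrations are effective monomorphisms.
\end{itemize}
In that case every cofibrant object is small relative to $I$
\cite[Lemma 12.4.2]{Hir03}, and smallness relative to $I$ implies smallness
relative to all cofibrations \cite[Proposition 2.1.16]{Hov99}. Consequently
\begin{equation}\label{eq:small}
\text{the domains of }J\cup\Lambda S
\text{ are small relative to the cofibrations.}
\end{equation}

\section{Left localisation at a stable set}\label{sec:left}

This section contains the proof of the main theorem. After recalling the
definitions, we describe $S$-equivalences by their cones and local objects by a
lifting property. We then check the hypotheses of Theorem \ref{thm:kan}.

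\begin{definition}
Let $S$ be a set of maps of $\C$. An object $Z$ is \textbf{$S$-local} if
$\Map(s,Z)$ is a weak equivalence for all $s\in S$. A map $f$ is an
\textbf{$S$-equivalence} if $\Map(f,Z)$ is a weak equivalence for all $S$-local
$Z$. The set $S$ is \textbf{stable} if $\Sigma$ preserves $S$-local objects.
The \textbf{left Bousfield localisation} $L_S\C$ is the model structure, if
there is one, with the cofibrations of $\C$ and with the $S$-equivalences as
weak equivalences.
\end{definition}

For the rest of the section, $\C$ is stable, proper and cofibrantly generated
by $I$ and $J$, and $S$ is a stable set of cofibrations between cofibrant
objects. We put
\[
T=J\cup\Lambda S.
\]
The words fibration, cofibration and weak equivalence refer to $\C$. Since
$\Map(s,\Omega Z)\simeq\Omega\Map(s,Z)$, the $S$-local objects are closed under
$\Omega$ as well as $\Sigma$.

\begin{lemma}\label{lem:cone}
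A map $f\colon X\to Y$ is an $S$-equivalence if and only if $[Cf,Z]=0$ for
every $S$-local $Z$.
\end{lemma}

\begin{proof}
Let $Z$ be $S$-local. Any three consecutive terms of
\[
\Map(Cf,Z)\to\Map(Y,Z)\xrightarrow{\,f^*\,}\Map(X,Z)\to\Map(\Omega Cf,Z)
\]
form a homotopy fibre sequence. If $f^*$ is a weak equivalence, then the first
space is contractible, so $[Cf,Z]=0$. Conversely, the homotopy groups of the
last space are $[Cf,\Sigma^{1-n}Z]$ for $n\geqslant0$, and each
$\Sigma^{1-n}Z$ is $S$-local. If these groups vanish, then $f^*$ is a weak
equivalence.
\end{proof}

Here is the lifting criterion. The case $Y=\ast$ is
\cite[Proposition 4.2.4]{Hir03}.

\begin{lemma}\label{lem:lift}
Let $p\colon X\to Y$ be a fibration with $Y$ fibrant and $S$-local. Then $p$ is
$T$-injective if and only if $X$ is $S$-local.
\end{lemma}

\begin{proof}
For $s\colon A\to B$ in $S$, the map $\Map(s,X)$ is the composite
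\[
\Map(B,X)\xrightarrow{\theta(s,p)}
\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)\longrightarrow\Map(A,X).
\]
The second map is a pullback of the acyclic Kan fibration $\Map(s,Y)$. So
$\Map(s,X)$ is a weak equivalence if and only if $\theta(s,p)$ is one. As $p$
is already $J$-injective, the result follows from \eqref{eq:horn}.
\end{proof}

We now use each direction of the criterion once.

\begin{proposition}\label{prop:key}
\leavevmode
\begin{itemize}
\item[(a)] The cone of a $T$-injective map is $S$-local.
\item[(b)] Every $T$-cofibration is an $S$-equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
(a) A $T$-injective map $p$ is a fibration. Let $F$ be its fibre. The map
$F\to\ast$ is a pullback of $p$, so it is $T$-injective, and $F$ is $S$-local
by Lemma \ref{lem:lift}. Hence so is $Cp\cong\Sigma F$.

\medskip
(b) Let $j\colon A\to B$ be a $T$-cofibration. Its pushout $\ast\to B/A$ is a
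$T$-cofibration too. Both maps are cofibrations, because $T$ consists of
cofibrations. In particular $Cj\cong B/A$, and by Lemma \ref{lem:cone} we must
show that $[B/A,Z]=0$ for every $S$-local $Z$. We may take $Z$ to be fibrant,
so that each element of this group is represented by a map $B/A\to Z$.

Factor $\ast\to Z$ as a weak equivalence $\ast\to PZ$ followed by a fibration
$PZ\to Z$. The object $PZ$ is zero in $\Ho(\C)$, hence $S$-local. By Lemma
\ref{lem:lift}, the fibration $PZ\to Z$ is $T$-injective. Therefore every map
$B/A\to Z$ lifts to $PZ$, and so is zero in $\Ho(\C)$.
\end{proof}

\begin{theorem}[Barnes--Roitzheim]\label{thm:left}
Suppose that $\C$ is stable, proper and cellular, with generating sets $I$ and
$J$, and that $S$ is a stable set of cofibrations between cofibrant objects.
Then $L_S\C$ exists and is cellular, with generating cofibrations $I$ and
generating acyclic cofibrations $J\cup\Lambda S$.
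\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:kan} to $I$, $T$ and the class of $S$-equivalences.
By its definition, this class contains the weak equivalences, is closed under
retracts and satisfies two-out-of-three. The set $T$ permits the small object
argument by \eqref{eq:small}. Condition (i) is Proposition \ref{prop:key}(b).

For (ii), an $I$-injective map is an acyclic fibration, so it is $T$-injective
and an $S$-equivalence. Conversely, let $p$ be a $T$-injective $S$-equivalence.
By Proposition \ref{prop:key}(a) we may take $Z=Cp$ in Lemma \ref{lem:cone},
which gives
\[
[Cp,Cp]=0.
\]
Thus $Cp$ is zero, and the fibration $p$ is acyclic, that is, $I$-injective.

This gives the model structure $L_S\C$ with the stated generating sets.
Conditions (C1) and (C3) depend only on $I$, so they are inherited from $\C$.
Condition (C2) holds by \eqref{eq:small}.
\end{proof}

\begin{rmk}
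To construct $L_S\C$ we used cellularity only to know that $T$ permits the
small object argument. Under that assumption alone, $L_S\C$ exists and is
generated by $I$ and $T$, as in \cite[Remark 3.12]{BarRoi14}. This covers every
stable, proper, combinatorial model category.
\end{rmk}

The proof did not need any homotopical property of $L_S\C$. The two properties
found in \cite[Propositions 3.6 and 3.7]{BarRoi14} can be read off afterwards.
For stability we follow the argument given there.

\begin{corollary}\label{cor:proper}
The model category $L_S\C$ is proper and stable.
\end{corollary}

\begin{proof}
Write an $S$-equivalence as $qw$, with $w$ a weak equivalence and $q$ a
fibration, and pull it back along any fibration. The pullback of $w$ is a weak
equivalence because $\C$ is right proper. The pullback of $q$ has the same
fibre as $q$, hence the same cone, so it is an $S$-equivalence by Lemma
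\ref{lem:cone}. This proves right properness. The dual argument with cofibres
proves left properness.

By Lemma \ref{lem:lift}, the fibrant objects of $L_S\C$ are the fibrant
$S$-local objects of $\C$. So the right derived functor of the identity, which
commutes with $\Omega$, identifies $\Ho(L_S\C)$ with the full subcategory of
$S$-local objects in $\Ho(\C)$. Both $\Sigma$ and $\Omega$ preserve this
subcategory, so $\Omega$ is an equivalence on it.
\end{proof}

\section{Right localisation at a stable set}\label{sec:right}

Right localisations can also be obtained straight from Theorem \ref{thm:kan},
and here only right properness is needed. We first construct the model
structure with its generating sets, and then deal separately with cellularity.

\begin{definition}
Let $K$ be a set of cofibrant objects of $\C$. A map $f$ is a
\textbf{$K$-coequivalence} if $\Map(k,f)$ is a weak equivalence for all
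$k\in K$. An object $W$ is \textbf{$K$-colocal} if $\Map(W,f)$ is a weak
equivalence for all $K$-coequivalences $f$. The set $K$ is \textbf{stable} if
$\Omega$ preserves $K$-colocal objects. The \textbf{right Bousfield
localisation} $R_K\C$ is the model structure, if there is one, with the
fibrations of $\C$ and with the $K$-coequivalences as weak equivalences.
\end{definition}

The $K$-colocal objects always include $K$ and are closed under $\Sigma$. We
write $\Lambda K$ for the set of horns
$k\otimes\partial\Delta[n]_+\to k\otimes\Delta[n]_+$ on the maps $\ast\to k$
with $k\in K$.

\begin{lemma}\label{lem:cocone}
If $K$ is stable, then $f\colon X\to Y$ is a $K$-coequivalence if and only if
$[W,Cf]=0$ for every $K$-colocal $W$.
\end{lemma}

\begin{proof}
For $K$-colocal $W$, consider the homotopy fibre sequences in
\[
\Map(W,\Omega Cf)\to\Map(W,X)\xrightarrow{\,f_*\,}\Map(W,Y)\to\Map(W,Cf).
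\]
If $f$ is a $K$-coequivalence, then $[W,\Omega Cf]=0$, and replacing $W$ by
$\Omega W$ gives $[W,Cf]=0$. Conversely, if the groups $[\Sigma^nW,Cf]$ vanish,
then the last space is contractible and $f_*$ is a weak equivalence.
\end{proof}

In the next proof, the passage to the fibre comes from
\cite[Theorem 4.9]{BarRoi14}. The converse is the standard transfer of lifts
from a fibrant approximation, compare \cite[Proposition 3.2]{CDI04}.

\begin{theorem}[Barnes--Roitzheim]\label{thm:right}
Suppose that $\C$ is stable, right proper and cellular, with generating sets
$I$ and $J$, and that $K$ is a stable set of cofibrant objects. Then $R_K\C$
exists, with generating cofibrations $J\cup\Lambda K$ and generating acyclic
cofibrations $J$.
\end{theorem}

\begin{proof}
Put $T=J\cup\Lambda K$, and apply Theorem \ref{thm:kan} to $T$, $J$ and the
$K$-coequivalences. Given \eqref{eq:small}, only (ii) needs an argument. It
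says that a fibration $p\colon X\to Y$ is $T$-injective if and only if it is a
$K$-coequivalence. For fibrant $Y$ this is \eqref{eq:horn}, since
$\theta(\ast\to k,p)=\Map(k,p)$. We reduce to that case.

If $p$ is $T$-injective with fibre $F$, then $F\to\ast$ is $T$-injective and
hence a $K$-coequivalence. Its cone is $\Sigma F\cong Cp$, so $p$ is a
$K$-coequivalence by Lemma \ref{lem:cocone}.

Now let $p$ be a $K$-coequivalence. Choose a fibrant replacement $Y\to Y'$, and
factor $X\to Y'$ as a weak equivalence followed by a fibration
$p'\colon X'\to Y'$. Then $p'$ is a $K$-coequivalence, so it is $T$-injective,
and so is its pullback $Y\times_{Y'}X'\to Y$. By right properness,
$X\to Y\times_{Y'}X'$ is a weak equivalence. Factor it as an acyclic
cofibration $X\to E$ followed by an acyclic fibration. The composite $E\to Y$
is $T$-injective. Since $p$ lifts against $X\to E$, it is a retract of
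$E\to Y$, and so is $T$-injective as well.
\end{proof}

It is also part of \cite[Theorem 4.9]{BarRoi14} that $R_K\C$ is cellular. This
is a matter of counting cells, in the manner of \cite[Section 11.4]{Hir03}, and
stability plays no further role. We include the details because (C1) now
involves the domains of $J$, which were only assumed to be small.

For a set $T$ of cofibrations, an object $W$ is \textbf{$T$-compact} (compact
relative to $T$) if there is a cardinal $\gamma$ such that every map from $W$
to a presented relative $T$-cell complex factors through a subcomplex with at
most $\gamma$ cells. As cofibrations are monomorphisms, subcomplexes are
subobjects determined by their cells, and we can form their unions
\cite[Section 10.6]{Hir03}. A map out of a colimit factors through a subobject
as soon as it does so on each term. Hence $T$-compact objects are closed under
small colimits and retracts. By (C1), a cofibration with $I$-compact domain
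therefore has $I$-compact codomain. A $T$-compact object is also small relative
to $T$, since in a sequence of regular length greater than $\gamma$, any
$\gamma$ cells lie in a single stage.

\begin{proposition}
In the situation of Theorem \ref{thm:right}, the model category $R_K\C$ is
cellular.
\end{proposition}

\begin{proof}
We first find generating acyclic cofibrations $J'$ for $\C$ with $I$-compact
domains. (If $J$ has this property already, take $J'=J$.) Given a weak
equivalence $f\colon X\to Y$, let $U\to V$ be the coproduct of maps of $I$
indexed by all squares from $I$ to $f$. Factor $U\to X$ through $A$, and then
$A\amalg_UV\to Y$ through $B$, each time as a cofibration followed by an
acyclic fibration. Then $A\to B$ is an acyclic cofibration with $I$-compact
domain, and every square from $I$ to $f$ factors through it.

Run the small object argument for $I$ on each $j\in J$, attaching $A\to B$
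instead of $U\to V$ at every stage. The maps to the codomain of $j$ remain weak
equivalences, so the process can continue. It factors $j$ as a transfinite
composite of pushouts of such maps, followed by an $I$-injective map. Thus $j$
is a retract of the first factor, and we may take $J'$ to be the set of all the
maps $A\to B$ used.

The set $T=J'\cup\Lambda K$ has the same injective maps as $J\cup\Lambda K$,
and its domains and codomains are $I$-compact, with a common infinite bound
$\gamma$. We claim that they are $T$-compact. Let $(Y_\beta)$ be the stages of
a presented relative $T$-cell complex. Each $t\in T$ is a retract, under its
domain, of a relative $I$-cell complex $t'$. Attaching $t'$ in place of each
cell $t$ gives, inductively, relative $I$-cell complexes $Y'_\beta$ and
compatible maps
\[
Y_\beta\xrightarrow{\ \sigma\ }Y'_\beta\xrightarrow{\ r\ }Y_\beta,
\qquad r\sigma=\mathrm{id},
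\]
where the attaching maps are composed with $\sigma$.

Suppose that each cell of $Y_\beta$ lies in a subcomplex with at most $\gamma$
cells. Let $g\colon W\to Y_\beta$ be a map from a domain or codomain of $T$.
Then $\sigma g$ factors through a subcomplex with at most $\gamma$ $I$-cells.
These arise from at most $\gamma$ cells of $Y_\beta$, so $g=r\sigma g$ factors
through a subcomplex of $Y_\beta$ with at most $\gamma$ cells. Applied to
attaching maps, this proves the supposition for all $\beta$ by induction.
Applied to the whole complex, it proves the claim.

The claim gives (C1) and (C2) for the generating sets $T$ and $J'$ of $R_K\C$.
Condition (C3) holds because every cofibration of $R_K\C$ is a cofibration of
$\C$.
\end{proof}

\begin{thebibliography}{BarRoi20}

\bibitem[BR14]{BarRoi14}
D.~Barnes and C.~Roitzheim,
\emph{Stable left and right Bousfield localisations},
Glasg. Math. J. \textbf{56} (2014), 13--42. arXiv:1204.5384.

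\bibitem[BR20]{BarRoi20}
D.~Barnes and C.~Roitzheim,
\emph{Foundations of stable homotopy theory},
Cambridge Studies in Advanced Mathematics 185, Cambridge University Press,
2020.

\bibitem[Bou75]{Bou75}
A.~K. Bousfield,
\emph{The localization of spaces with respect to homology},
Topology \textbf{14} (1975), 133--150.

\bibitem[Bou79]{Bou79}
A.~K. Bousfield,
\emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

\bibitem[CDI04]{CDI04}
J.~D. Christensen, W.~G. Dwyer and D.~C. Isaksen,
\emph{Obstruction theory in model categories},
Adv. Math. \textbf{181} (2004), 396--416. arXiv:math/0109170.

\bibitem[Hir03]{Hir03}
P.~S. Hirschhorn,
\emph{Model categories and their localizations},
Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

\bibitem[Hov99]{Hov99}
M.~Hovey,
\emph{Model categories},
Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

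\bibitem[HSS00]{HSS00}
M.~Hovey, B.~Shipley and J.~Smith,
\emph{Symmetric spectra},
J. Amer. Math. Soc. \textbf{13} (2000), 149--208. arXiv:math/9801077.

\bibitem[SS03]{SchShi03}
S.~Schwede and B.~Shipley,
\emph{Stable model categories are categories of modules},
Topology \textbf{42} (2003), 103--153. arXiv:math/0108143.

\bibitem[Sta08]{Sta08}
A.~E. Stanculescu,
\emph{Note on a theorem of Bousfield and Friedlander},
Topology Appl. \textbf{155} (2008), 1434--1438. arXiv:0806.4547.

\end{thebibliography}

\end{document}
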